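\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\operatorname{D}}
\newcommand{\R}{\mathbf R}
\newcommand{\lEnd}{\operatorname{\mathcal E\mathit{nd}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\isom}{\cong}
\newcommand{\tensor}{\otimes}
\newcommand{\hA}{\Hat{A}}

\title{Free rational curves and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that separable uniruledness is not a derived invariant in any positive characteristic. Over every algebraically closed field of characteristic $p>0$ we construct non-singular projective varieties $X$ and $Y$ with equivalent derived categories, such that $X$ is fibred over an abelian variety with very free rational curves in its fibres, whereas $Y$ contains no free rational curve. The two varieties are dual abelian fibrations over a projective space.
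\end{abstract}

\maketitle

\section{Introduction}

The rational curves on a variety govern much of its birational geometry, and it is natural to ask how far they are seen by its derived category of coherent sheaves. In this paper we prove that in positive characteristic the derived category does not determine whether a variety contains a free rational curve.

\subsection{}
Let $X$ be a non-singular projective variety over an algebraically closed field $k$.

\begin{defn}
A non-constant morphism $f\colon\PP^1\to X$ is free if $f^*T_X$ is generated by its global sections, and very free if $f^*T_X$ is ample.
\end{defn}

A free curve exists precisely when $X$ is separably uniruled, and a very free curve exists precisely when $X$ is separably rationally connected \cite[IV.1.9, IV.3.7]{Ko2}.

The Kodaira dimension is a derived invariant \cite{Or}. In characteristic zero, separable uniruledness is the same as uniruledness, and is conjecturally equivalent to having negative Kodaira dimension. Several finer invariants are known not to be preserved by derived equivalences. These include the Brauer group \cite{Ad}, the existence of a rational point over a non-closed field \cite{AAFH}, and the Hodge numbers in positive characteristic \cite{AB}. It has also been shown recently that a full exceptional collection does not imply stable rationality \cite{SI}. As far as we know, the corresponding question for separable uniruledness has not been answered in any positive characteristic. We shall prove

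\begin{thm}
\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$. There are non-singular projective varieties $X$ and $Y$ over $k$, and a $k$-linear exact equivalence $\D(Y)\to\D(X)$, with the following properties.
\begin{itemize}
\item[(a)] There is a surjective morphism from $X$ to an abelian variety $B$ of smaller dimension, and a morphism $f\colon\PP^1\to X$ such that
\[f^*T_X\isom\OO^{\oplus\dim B}\oplus\K\]
with $\K$ ample. In particular $X$ is separably uniruled.
\item[(b)] The variety $Y$ is uniruled, but contains no free rational curve.
\end{itemize}
\end{thm}

The curve in part (a) is a very free curve in the smooth locus of a fibre of $X\to B$. The variety $X$ itself is not rationally connected, because of $B$. Thus the theorem leaves open whether separable rational connectedness is a derived invariant. The dimensions of our examples are large, and we have not tried to reduce them.

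\subsection{}
The idea of the construction is as follows. Let $E$ be a supersingular elliptic curve, and let $\phi$ be a rational function on $E$ whose differential is a non-zero invariant form. Every point $c$ of $\PP^{r-1}$ defines a subgroup of $E^r$ isomorphic to $\alpha_p$, and the quotients by these subgroups form an abelian scheme $A$ over $\PP^{r-1}$. Its total space carries $1$-forms whose ratios are the functions $(c_i/c_j)^p$, and these rule out free curves.

The dual abelian scheme looks quite different. It is birational to the inseparable cover
\[z^p=\sum_i c_i^p\,\phi(e_i)\]
of $E^r\times\PP^{r-1}$. It has no free curves either, since the points $e_i\in E$ are constant along any rational curve. We therefore make a base change and divide both schemes by a finite group, so that many of the constant factors $E$ become non-trivial elliptic fibrations. Enough forms survive on the first quotient to preserve the obstruction. On the second quotient the points $e_i$ are now able to move, and free curves appear. The resolutions of the two quotients are related by a Fourier--Mukai transform.

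\subsection{}
The abelian scheme $A$ was introduced by Moret-Bailly \cite{MB} for $r=2$, and was studied in general by R\"ossler and Schr\"oer \cite{RS}. The earlier work closest to ours is that of Addington and Bragg \cite{AB}. They use dual abelian fibrations to change Hodge numbers, and in an appendix Petrov does this in all characteristics by twisting an abelian variety and its dual by a finite group. The use of differential forms to exclude free curves is due to Koll\'ar \cite{Ko1}; see \cite{WW} for a recent application to Fano varieties.

\subsection*{Plan of the paper}
Section 2 contains two criteria concerning free curves, and Section 3 describes the equivalences we need. The varieties $X$ and $Y$ are constructed in Section 4. We study the rational curves on $Y$ in Section 5 and those on $X$ in Section 6, where the proof of Theorem \ref{main} is completed.

\subsection*{Conventions}
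The field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral and points are closed. We write $\D(V)$ for the bounded derived category of coherent sheaves on $V$. If a finite group $W$ of order prime to $p$ acts on $V$, then $\D^W(V)$ is the corresponding category for equivariant sheaves.

\section{Two criteria}

The first lemma of this section will be used to exclude free curves, and the second to produce them.

\begin{lemma}
\label{forms}
Let $\theta$ and $\theta'$ be global $1$-forms on a non-singular projective variety $Y$, with $\theta'=\lambda\theta$ for a rational function $\lambda$. Let $f\colon\PP^1\to Y$ be free, and suppose that at the point $f(0)$ the function $\lambda$ is regular and $\theta$ does not vanish. Then $\lambda\circ f$ is constant.
\end{lemma}

\begin{proof}
The bundle $f^*\Omega_Y$ is a sum of line bundles of degree at most zero, so a section which vanishes at one point is identically zero. Apply this to the section defined by $\theta'-\lambda(f(0))\,\theta$, and note that the section defined by $\theta$ is non-zero.
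\end{proof}

\begin{lemma}
\label{twopoint}
Let $a\colon X\to B$ be a morphism from a non-singular projective variety to an abelian variety. Let $U$ be a variety which is smooth over $B$ and birational to $X$ over $B$. Suppose there is a variety $H$ over $B$ and a rational map
\[F\colon\PP^1\times H\dashrightarrow U\]
over $B$, defined along $\{0,\infty\}\times H$, such that the evaluation map $H\to U\times_B U$ is smooth. Then there is a morphism $f\colon\PP^1\to X$ such that $f^*T_X$ is the direct sum of $\OO^{\oplus\dim B}$ and an ample bundle.
\end{lemma}

\begin{proof}
The variety $H$ is non-singular, and both of the maps $H\to U$ are dominant. Shrinking $U$ and $H$, we may assume that $U$ is an open subset of $X$. Regarded as a map to $X$, the map $F$ is defined outside a subset of codimension two, which cannot dominate $H$. After shrinking $H$ again it is therefore a morphism.

Take a point $h\in H$, lying over $b\in B$, and let $f$ be the corresponding curve. By hypothesis the composite
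\[T_hH\lra H^0(\PP^1,f^*T_X)\lra T_{f(0)}X\times_{T_bB}T_{f(\infty)}X\]
is surjective. Since $a$ is smooth on $U$, it follows that the map $f^*T_X\to T_bB\tensor\OO$ is surjective on global sections. It is thus a split surjection. Let $\K$ be its kernel.

A section of $f^*T_X$ whose value at $0$ lies in $\K$ is a section of $\K$, because its image in $T_bB\tensor\OO$ is constant. Hence $H^0(\K)\to\K|_0\oplus\K|_{\infty}$ is surjective, and so every line bundle summand of $\K$ has positive degree.
\end{proof}

\section{Quotients of dual abelian schemes}

In this section we record two known sources of derived equivalences, in the form in which we shall use them. Fix a prime $m\neq p$ and put $W=\mu_m^n$. Let $\chi_j$ be the character of $W$ given by the $j$th projection. For a subset $J\subset\{1,\dots,n\}$ let $W_J\subset W$ be the product of the factors indexed by $J$.

\subsection{}
Let $A\to T$ be a projective abelian scheme over a non-singular projective variety. Suppose that $W$ acts compatibly on $A$ and $T$, respecting the group law. Then $W$ acts on the dual abelian scheme $\hA\to T$ by transport of structure.

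\begin{lemma}
\label{mukai}
There is an equivalence $\D^W(A)\to\D^W(\hA)$.
\end{lemma}

\begin{proof}
The normalised Poincar\'e bundle on $A\times_T\hA$ defines an equivalence $\D(A)\to\D(\hA)$, by Mukai's theorem \cite[Theorem 1.1]{Muk}. Its universal property gives this bundle a $W$-linearisation, so it also defines a functor between the equivariant categories (compare \cite{Pl}). This functor and its adjoint commute with forgetting the group action, as do the unit and counit of the adjunction. The unit and counit are isomorphisms on the underlying complexes, and hence are isomorphisms.
\end{proof}

\subsection{}
We pass from equivariant categories to varieties by means of the McKay correspondence.

\begin{defn}
A faithful action of $W$ on a non-singular variety $V$ is of type $A$ if the stabiliser of each point $v\in V$ is one of the groups $W_J$, and $T_vV$ is the sum of $\bigoplus_{j\in J}(\chi_j\oplus\chi_j^{-1})$ and a trivial representation of $W_J$.
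\end{defn}

The following facts about the surface singularity $\mathbb A^2/\mu_m$, where the weights are $(1,-1)$, are standard. Pull back the eigensheaves of $\OO_{\mathbb A^2}$ to the minimal resolution and divide by torsion. The results are line bundles whose tensor product is ample. Their direct sum is a tilting bundle, with the same endomorphism ring as the sum of the eigensheaves. See \cite{KV}, and \cite[Section 3]{VdB} for a treatment valid in any characteristic.

\begin{lemma}
\label{mckay}
Suppose that $W$ acts on a non-singular projective variety $V$, and that the action is of type $A$. Then there is a projective resolution $\rho\colon V'\to V/W$, which is an isomorphism over the set of free orbits, such that $\D(V')\isom\D^W(V)$.
\end{lemma}

\begin{proof}
Let $M=\bigoplus_{\chi}M_{\chi}$ be the direct image of $\OO_V$ on $V/W$, split into eigensheaves. Each $M_\chi$ is reflexive of rank one. The action is free outside codimension two, so $\lEnd(M)$ is the skew group algebra $M\rtimes W$, whose coherent modules are the equivariant sheaves on $V$.

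Let $V'$ be the normalisation of the simultaneous blow-up of the sheaves $M_{\chi}$, and let $\cR$ be the vector bundle obtained by dividing $\rho^*M$ by its torsion. We claim that $V'$ is non-singular, that $\cR$ generates the derived category locally over $V/W$, and that
\[\R\rho_*\lEnd(\cR)=\lEnd(M).\]
These statements can be checked after completing at a point of $V/W$. The stabiliser $W_J$ has order prime to $p$, so its action can be linearised. We may therefore replace $V/W$ by the product of $(\mathbb A^2/\mu_m)^J$ with an affine space. Then $V'$ is the corresponding product of minimal resolutions. Up to repetition, the summands of $\cR$ are all the external products of the line bundles described above. The claims now follow from the K\"unneth formula.

Thus $\cR$ is a relative tilting bundle, and $\R\rho_*(\cR^{\vee}\tensor-)$ is the required equivalence.
\end{proof}

\section{A pair of dual fibrations}

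In this section we construct $X$ and $Y$, prove that they are derived equivalent, and compute the function field of $X$.

\subsection{}
\label{curve}
We first fix a supersingular elliptic curve $E$, with affine equation
\[y^m=h(x),\]
together with a polynomial $P(x)$.

If $p$ is odd take $m=2$, and let $h$ be any cubic for which $E$ is supersingular. This means that the coefficient of $x^{p-1}$ in $h^{(p-1)/2}$ vanishes \cite[Theorem V.4.1]{Si}. Since $h^{(p-1)/2}$ has degree less than $2p-1$, there is a polynomial $P$ of degree at most $2p$ with $P'=h^{(p-1)/2}$. If $p=2$ take $m=3$, $h=x^2+x$ and $P=xh^2$, so that $P'=h^2$.

In both cases put
\[q=p(m-1),\qquad \omega=\frac{dx}{y^{m-1}},\qquad \phi=\frac{P(x)}{y^{q(m-1)}}.\]
Then $\deg P\leq 2q$, the form $\omega$ is a non-zero invariant form on $E$, and $d\phi=\omega$.

The group $\mu_m$ acts on $E$ by $\xi\cdot(x,y)=(x,\xi y)$. Since $\xi^*\omega=\xi\omega$, the element $\xi$ acts on the tangent space at each fixed point by multiplication by $\xi$. We identify the kernel of Frobenius on $E$ with $\alpha_p$. We also identify $E$ with its dual using the principal polarisation. Automorphisms of $E$ preserve the polarisation, so this identification is $\mu_m$-equivariant.

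\subsection{}
Take integers $N\geq n\geq 1$, and forms $g_1,\dots,g_n$ of degree $m$ in variables $t_0,\dots,t_N$, whose zero loci are non-singular hypersurfaces in $\PP^N$ with normal crossings. A particular choice will be made in Section 6. Let $T\subset\PP^{n+N}$ be the complete intersection
\[s_j^m=g_j(t_0,\dots,t_N),\qquad 1\leq j\leq n.\]
It is non-singular and connected, and the $t_i$ have no common zero on it. Put $B=E^{N+1}$ and $C=E^n\times B$, and write points of $C$ as $(e_1,\dots,e_n,b_0,\dots,b_N)$. The $j$th factor of $W=\mu_m^n$ acts on $C\times T$ by
\[e_j\mapsto\xi\cdot e_j,\qquad s_j\mapsto\xi^{-1}s_j.\]

The vector
\begin{equation}
\label{line}
c=(s_1^{m-1},\dots,s_n^{m-1},t_0^{m-1},\dots,t_N^{m-1})
\end{equation}
spans a line subbundle of $\GG_a^{n+N+1}\times T$. Its intersection with $\alpha_p^{n+N+1}\times T$ is a finite flat subgroup scheme $G\subset C\times T$ of order $p$. Since $\xi$ multiplies $s_j^{m-1}$ by $\xi$, the action of $W$ preserves $G$. Thus $W$ acts on the abelian scheme
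\[A=(C\times T)/G\]
and on its dual $\hA$. There are equivariant purely inseparable isogenies over $T$
\begin{equation}
\label{chain}
\hA\lra C\times T\lra A\lra C^{(p)}\times T,
\end{equation}
the first being the dual of the second. In particular $A$ and $\hA$ are non-singular projective varieties.

\begin{lemma}
The actions of $W$ on $A$ and on $\hA$ are of type $A$.
\end{lemma}

\begin{proof}
Take $\tau\in T$ and let $J$ be the set of indices $j$ with $s_j(\tau)=0$. The stabiliser of $\tau$ is $W_J$. By the normal crossings condition, $T_{\tau}T$ is the sum of $\bigoplus_{j\in J}\chi_j^{-1}$ and a trivial representation.

The entries of $c$ indexed by $J$ vanish at $\tau$, so $A_{\tau}=E^J\times A'$, with $W_J$ acting trivially on the abelian variety $A'$. The dual fibre has the same form. Since $m$ is prime, a point of either fibre has stabiliser $W_I$, where $I\subset J$ consists of those $j$ for which $e_j$ is fixed by $\mu_m$. The tangent space to the fibre at this point is the sum of $\bigoplus_{j\in I}\chi_j$ and a trivial representation. The result follows.
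\end{proof}

Let $X\to\hA/W$ and $Y\to A/W$ be the resolutions given by Lemma \ref{mckay}. Both varieties map to $T/W=\PP^N$. Away from the hypersurfaces $g_j=0$ the fibres of the two maps are dual abelian varieties. Lemmas \ref{mukai} and \ref{mckay} give

\begin{prop}
\label{equiv}
There are equivalences $\D(Y)\isom\D^W(A)\isom\D^W(\hA)\isom\D(X)$.
\qed
\end{prop}

\subsection{}
From now on we put $t_0=1$ when dealing with rational functions on $T$.

\begin{lemma}
\label{field}
The field $k(\hA)$ is obtained from $k(C\times T)$ by adjoining a $p$th root of
\[\psi=\sum_{j=1}^n s_j^q\,\phi(e_j)+\sum_{i=0}^N t_i^q\,\phi(b_i).\]
\end{lemma}

\begin{proof}
The kernel of a dual isogeny is the Cartier dual of the original kernel, and $\alpha_p$ is self-dual. Thus the dual of the Frobenius isogeny of $E$ is an $\alpha_p$-torsor $E'\to E$. Locally it has equations $z^p=\phi_0$, where the regular functions $\phi_0$ on different open sets differ by $p$th powers. The forms $d\phi_0$ therefore define a global form on $E$, which is non-zero because $E'$ is reduced. Rescaling $z$, we may assume that $d\phi_0=\omega$. Then $\phi_0-\phi$ is a $p$th power, so over the generic point of $E$ the torsor is given by $z^p=\phi$.

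Now work over the field $k(T)$. The inclusion of $G$ in the Frobenius kernel of $C$ is the map $\alpha_p\to\alpha_p^{n+N+1}$ given by the entries $c_l$ of the vector (\ref{line}). The self-duality of $\alpha_p$ is given by the truncated exponential of the product of the two coordinates, so the Cartier dual of this inclusion is
\[(z_l)\longmapsto\sum_l c_lz_l.\]
The torsor $\hA\to C\times T$ is induced from the torsor $(E')^{n+N+1}\to C$ along this homomorphism. Its generic equation is therefore $z^p=\psi$.
\end{proof}

Let $a\colon X\to B$ be the morphism induced by the first map of (\ref{chain}). It is surjective. Write $e_j=(x_j,y_j)$ and put $w_j=s_j/y_j^{m-1}$. The functions $x_j$ and $w_j$ are $W$-invariant, and
\[s_j^q\,\phi(e_j)=P(x_j)\,w_j^q.\]
Let $B^{\circ}\subset B$ be the open set on which all the $\phi(b_i)$ are regular. Define a scheme $U$ over $B^{\circ}$, with coordinates $x_j$, $w_j$, $t_1,\dots,t_N$ and $z$, by the conditions
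\begin{equation}
\label{model}
\begin{gathered}
g_j(t)=h(x_j)^{m-1}w_j^m,\qquad h(x_j)\,w_j\neq 0,\qquad 1\leq j\leq n,\\
z^p=\sum_j P(x_j)\,w_j^q+\sum_i t_i^q\,\phi(b_i).
\end{gathered}
\end{equation}

\begin{lemma}
\label{birat}
The scheme $U$ is a variety, smooth over $B$, and birational to $X$ over $B$.
\end{lemma}

\begin{proof}
Let $U_0$ be the scheme obtained by omitting $z$ and the last equation. The equations $y_j^m=h(x_j)$ define a $W$-torsor over $U_0$, whose total space is an open subset of $C\times T$. Hence $U_0$ is a variety, smooth over $B$, with function field $k(C\times T)^W$.

The differential of $\psi$ relative to $B$ pulls back to $\sum_j s_j^q\,\omega(e_j)$ on this torsor, and so vanishes nowhere. It follows that $U$ is integral and smooth over $B$. Since $\psi$ is $W$-invariant, so is its unique $p$th root. Lemma \ref{field} now shows that $k(U)=k(\hA)^W=k(X)$.
\end{proof}

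\section{Rational curves on $Y$}

The result of this section holds for any choice of the data $n$, $N$ and $g_j$.

\begin{prop}
\label{nofree}
There is no free rational curve on $Y$.
\end{prop}

\begin{proof}
The last map of (\ref{chain}) induces a morphism $Y\to B^{(p)}$. For $0\leq i\leq N$, let $\theta_i$ be the pull-back to $Y$ of the invariant form $\omega^{(p)}$ on the $i$th factor. We claim that
\begin{equation}
\label{ratio}
\theta_0\neq 0,\qquad\theta_i=t_i^q\,\theta_0.
\end{equation}
The extension $k(A)/k(Y)$ is separable, so we can check this on $A$.

Let $\partial$ be the invariant vector field on $E$ dual to $\omega$, so that $\partial\phi=1$. The field $k(A)$ is the kernel of the derivation
\[\delta=\sum_j s_j^{m-1}\,\partial_{e_j}+\sum_i t_i^{m-1}\,\partial_{b_i}\]
of $k(C\times T)$. Put $\phi_i=\phi(b_i)$. Then $\phi_i^p$ is the pull-back of the function $\phi^{(p)}$ on $E^{(p)}$, so $\theta_i$ is the differential of $\phi_i^p$, regarded as an element of $k(A)$. Since $\delta\phi_0=1$, the element $\phi_0^p$ is not a $p$th power in $k(A)$, and hence $\theta_0\neq 0$. On the other hand $\phi_i-t_i^{m-1}\phi_0$ lies in $k(A)$, as does $t_i$. Differentiating the identity
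\[\phi_i^p=(\phi_i-t_i^{m-1}\phi_0)^p+t_i^q\,\phi_0^p\]
in $k(A)$ proves (\ref{ratio}).

Suppose that $Y$ contains a free curve. Then there is a free curve through a general point of $Y$ \cite[Section II.3]{Ko2}. By Lemma \ref{forms} all the functions $t_i$ are constant on this curve, which therefore lies in a general fibre of $Y\to\PP^N$. This is impossible, because such a fibre is an abelian variety.
\end{proof}

\section{Rational curves on $X$}

In this section we choose the data $n$, $N$ and $g_j$, and solve the equations (\ref{model}) in binary forms. The aim is to find a solution to which Lemma \ref{twopoint} applies. We write $S_d$ for the space of forms of degree $d$ in two variables $u,v$.

\subsection{}
Define binary forms $Q$ and $R$, of degrees $2m$ and $2q$ respectively, by
\[Q(\alpha,\beta)=h(\alpha/\beta)^{m-1}\beta^{2m},\qquad R(\alpha,\beta)=P(\alpha/\beta)\,\beta^{2q}.\]
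Consider the equations
\begin{gather}
\label{first}
g_j(t_0,\dots,t_N)=Q(\alpha_j,\beta_j)\,\gamma_j^m,\qquad 1\leq j\leq n,\\
\label{second}
z^p=\sum_j R(\alpha_j,\beta_j)\,\gamma_j^q+\sum_i t_i^q\,\phi(b_i),
\end{gather}
in which $t_0$ is once more a variable. They define an affine scheme $V$ over $B^{\circ}$. Let $V^{\circ}\subset V$ be the open subset where $t_0$ and all the $\beta_j$, $\gamma_j$ and $Q(\alpha_j,\beta_j)$ are non-zero. On $V^{\circ}$ the functions
\begin{equation}
\label{subs}
x_j=\frac{\alpha_j}{\beta_j},\qquad w_j=\frac{\beta_j^2\gamma_j}{t_0},\qquad\frac{t_i}{t_0},\qquad\frac{z}{t_0^{m-1}}
\end{equation}
satisfy (\ref{model}). Together with $t_0,\beta_1,\dots,\beta_n$ they identify $V^{\circ}$ with $U\times\GG_m^{n+1}$.

Let $H$ be the scheme of solutions of (\ref{first}) and (\ref{second}) with
\[\alpha_j,\beta_j\in S_2,\qquad\gamma_j\in S_1,\qquad t_i\in S_5,\qquad z\in S_{5(m-1)},\qquad b\in B^{\circ}.\]
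Thus (\ref{first}) is read as an identity in $S_{5m}$, and (\ref{second}) as an identity in $S_{5q}$. Evaluation at $(u,v)=(1,0)$ and $(0,1)$ gives a morphism
\[\epsilon\colon H\lra V\times_B V.\]
We shall find a point of $\epsilon^{-1}(V^{\circ}\times_BV^{\circ})$ at which $\epsilon$ is smooth.

\subsection{}
Call a triple $(\alpha,\beta,\gamma)\in S_2\times S_2\times S_1$ \emph{admissible} if none of $\beta$, $\gamma$ and $Q(\alpha,\beta)$ vanishes at $(1,0)$ or at $(0,1)$. Let $R'$ be the derivative of $R$ with respect to its first variable. It is non-zero because $P'\neq 0$.

\begin{lemma}
\label{span}
As $(\alpha,\beta,\gamma)$ ranges over the admissible triples, the forms $R'(\alpha,\beta)\,\gamma^q$ span $S_{5q-2}$.
\end{lemma}

\begin{proof}
Admissible triples are dense, so we may use arbitrary triples.

The degree $2q-1$ of $R'$ equals $2p-1$ if $p$ is odd, and equals $7$ if $p=2$. In either case all the binomial coefficients $\binom{2q-1}{l}$ are prime to $p$, so $S_{2q-1}$ is spanned by powers of linear forms. Any non-zero $\operatorname{GL}_2$-invariant subspace of $S_{2q-1}$ contains a non-zero vector fixed by a maximal unipotent subgroup, and such a vector is a power of a linear form. The translates of $R'$ under $\operatorname{GL}_2$ therefore span all binary forms of degree $2q-1$.

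It follows that the span in question contains $\alpha^l\beta^{2q-1-l}\gamma^q$ for all $l$ and all triples. Taking $(\alpha,\beta)$ to be $(u^2,uv)$ or $(uv,v^2)$, and $\gamma$ to be $u$ or $v$, we obtain every monomial in $u^qS_{4q-2}+v^qS_{4q-2}=S_{5q-2}$.
\end{proof}

Choose $5q-1$ admissible triples giving a basis of $S_{5q-2}$, and repeat each of them $p$ times. This gives a list of
\[n=p(5q-1)\]
admissible triples $(\alpha_j,\beta_j,\gamma_j)$, such that the forms $R'(\alpha_j,\beta_j)\gamma_j^q$ span $S_{5q-2}$, and
\begin{equation}
\label{zero}
\sum_j R(\alpha_j,\beta_j)\,\gamma_j^q=0.
\end{equation}

Put $N=11n+5$. Let $\tau_0,\dots,\tau_5$ be a basis of $S_5$ with $\tau_0=u^5+v^5$, and let $\tau$ be the $(N+1)$-tuple $(\tau_0,\dots,\tau_5,0,\dots,0)$.

\begin{lemma}
\label{bertini}
There are forms $g_1,\dots,g_n$ of degree $m$, defining non-singular hypersurfaces in $\PP^N$ with normal crossings, such that $g_j(\tau)=Q(\alpha_j,\beta_j)\gamma_j^m$ for all $j$, and such that the matrix $\big(\frac{\partial g_j}{\partial t_i}(\tau)\big)_{i>5}$ defines a surjection
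\begin{equation}
\label{onto}
S_3^{\oplus(N-5)}\lra S_{5m-2}^{\oplus n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi\subset\PP^N$ be the linear subspace $t_6=\dots=t_N=0$. Products of $m$ quintics span $S_{5m}$, so there are forms $g_j^0(t_0,\dots,t_5)$ taking the required values at $\tau$. Consider the affine space of all tuples $(g_j)$ which restrict to $(g_j^0)$ on $\Pi$. We shall show that a general member has the stated properties.

Surjectivity of (\ref{onto}) is an open condition. To see that it can be satisfied, note that $S_{5(m-1)}$ has dimension at most $11$. We can therefore take
\[g_j=g_j^0+\sum_{i\in I_j}t_i\,r_i(t_0,\dots,t_5),\]
where the $I_j$ are disjoint subsets of $\{6,\dots,N\}$, and the $r_i(\tau)$ for $i\in I_j$ form a basis of $S_{5(m-1)}$.

For the normal crossings condition we count dimensions. At a point outside $\Pi$ the $1$-jets of the $g_j$ can be prescribed arbitrarily, since $m\geq 2$. For $l$ given members of the tuple to vanish there with dependent differentials is thus a condition of codimension $l+(N-l+1)>N$. At a point of $\Pi$ the $n\times(N-5)$ matrix of normal derivatives can be prescribed arbitrarily, and it has rank less than $n$ in codimension $N-n-4>\dim\Pi$. Hence for a general tuple neither kind of degeneracy occurs at any point.
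\end{proof}

\subsection{}
We can now prove Theorem \ref{main}. Let $X$ and $Y$ be the varieties of Section 4, constructed using the forms of Lemma \ref{bertini}. They are derived equivalent by Proposition \ref{equiv}.

Choose $b\in B^{\circ}$ such that $\phi(b_i)=0$ for all $i$. By (\ref{zero}) and Lemma \ref{bertini}, the triples $(\alpha_j,\beta_j,\gamma_j)$, together with $t=\tau$, $z=0$ and $b$, define a point $\eta\in H$. The triples are admissible and $\tau_0=u^5+v^5$, so $\epsilon(\eta)$ lies in $V^{\circ}\times_BV^{\circ}$.

We claim that $\epsilon$ is smooth at $\eta$. For $d\geq 1$ write
\[S_d=k\,u^d\oplus k\,v^d\oplus uv\,S_{d-2},\]
and call the last component of a form its middle part. Decomposing the unknowns and the equations in this way exhibits $H$ as a closed subscheme of $L\times(V\times_BV)$, where $L$ is the vector space of middle parts of the unknowns. The map $\epsilon$ is the second projection, and $H$ is cut out by the middle parts of (\ref{first}) and (\ref{second}). By the Jacobian criterion it is enough to show that the derivative of these equations along $L$ at the point $\eta$,
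\[L\lra(uv\,S_{5m-2})^{\oplus n}\oplus uv\,S_{5q-2},\]
is surjective.

Vary first the forms $t_i$ with $i>5$. This has no effect on (\ref{second}) to first order, because $p$ divides $q$. By (\ref{onto}) it shows that the image contains the summand $(uv\,S_{5m-2})^{\oplus n}$. Next vary $\alpha_j$ in the direction $uv$. Up to sign, the component of the result in the last summand is $uv\,R'(\alpha_j,\beta_j)\gamma_j^q$, and these elements span $uv\,S_{5q-2}$. This proves the claim.

Let $H^{\circ}\subset H$ be a connected open neighbourhood of $\eta$ which maps smoothly to $V^{\circ}\times_BV^{\circ}$, and hence to $U\times_BU$. By Lemma \ref{birat} it is a non-singular variety. The expressions (\ref{subs}) are homogeneous of degree zero in $u$ and $v$, so they define a rational map
\[\PP^1\times H^{\circ}\dashrightarrow U\]
which satisfies the hypotheses of Lemma \ref{twopoint}. We obtain a morphism $f\colon\PP^1\to X$ with
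\[f^*T_X\isom\OO^{\oplus\dim B}\oplus\K,\]
where $\K$ is ample of rank $n+N>0$. In particular $f$ is non-constant and free. This proves part (a).

The first two maps of (\ref{chain}) induce a dominant, generically finite rational map $X\dashrightarrow Y$. Since $X$ is uniruled, so is $Y$. By Proposition \ref{nofree} there is no free rational curve on $Y$, and the proof of Theorem \ref{main} is complete.
\qed

\end{document}
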